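\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fall}{F_\forall}
\newcommand{\Fone}{F_1}
\newcommand{\Fpos}{F_{>0}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\exptime}{\textsc{exptime}}
\newcommand{\nexptime}{\textsc{nexptime}}
\newcommand{\ops}{[\exists,\forall,\mathbb{P}_{>0},\mathbb{P}_{=1}]}
\DeclareMathOperator{\rank}{rank}

\title{Finite Certificates for Alternating Nonzero Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier and Gimbert proved that emptiness of alternating nonzero automata
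with limited choice for Adam is in \nexptime\ $\cap$ co-\nexptime, and in
\exptime\ when the sure condition is trivial. We give a short proof that it is
in \exptime\ in all cases. The proof shows that non-emptiness has a finite
certificate in which probabilities play no part, and that a classical
alternating parity automaton recognizes these certificates.
\end{abstract}

\section{Introduction}

Rabin's theory of automata on infinite trees~\cite{Rabin69} has a useful
finiteness property: an automaton which accepts some tree accepts the unfolding
of a finite graph~\cite{Rabin72}. The property is lost when requirements on all
branches are mixed with probabilistic ones, as in zero automata~\cite{Boj16},
nonzero automata~\cite{BGK17} and alternating nonzero automata~\cite{FG18}.
In this paper we recover a form of it, using finite graphs which have two kinds
of edges and are unfolded in an irregular way.

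\paragraph*{Automata.}
An alternating nonzero automaton accepts a tree if Eve can meet three
conditions at once, called sure, almost-sure and positive, in a stochastic game
against Adam. Emptiness is undecidable in general~\cite{Ber21}. Fournier and
Gimbert~\cite{FG18} showed that it is in \nexptime\ $\cap$ co-\nexptime\ when
Adam has \emph{limited choice}, and in \exptime\ if moreover the sure condition
is trivial.

Their proof first makes the strategy of Eve positional. It then tracks plays
with a system of indices and a last appearance record, and merges all the
positivity requirements into one, by an inductive construction on subtrees of
positive measure. The outcome is a non-deterministic nonzero automaton. Its
emptiness is decided by the algorithm of Boja\'nczyk, Gimbert and
Kelmendi~\cite{BGK17}, or by a second algorithm in the B\"uchi case.

We keep the first step, with a full proof (Lemma~\ref{lem:runs}), and replace
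all the others by two constructions.
\begin{itemize}
\item \emph{Folding} closes segments of typical branches into cycles. It turns
an accepting run into a \emph{certificate}, a graph subject to three
combinatorial conditions (Lemma~\ref{lem:fold}).
\item \emph{Unfolding} turns a finite certificate back into an accepting run
(Lemma~\ref{lem:unfold}).
\end{itemize}
A classical alternating automaton with quadratically many states recognizes
certificates. This yields both a finite certificate and an \exptime\ algorithm
(Theorem~\ref{thm:main}). No result about probabilistic automata or Markov
decision processes is needed. The main saving is that positivity requirements
are never merged: each gets its own cycle in the folding and its own turn in the
unfolding. Unlike~\cite{FG18}, we do not obtain a non-deterministic automaton
for the set of all winning strategies.

Several ingredients come from earlier work. The selection of plays in
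Lemma~\ref{lem:runs} is that of~\cite{FG18}. Our cycles are end
components~\cite{CY95,dA97}, which were adapted to mixtures of sure and
probabilistic objectives in~\cite{AKV16,BRR17,BGR20}. Summarizing a path by its
largest priority, and gluing closed sets of branches obtained from inner
regularity, are the ideas behind the jumping game of~\cite{BGK17}. Finite graphs
with marked edges describe infinite models of qualitative pCTL in~\cite{BFKK08}.
The deterministic bound is a by-product of our proof. We have not seen it
stated, but we do not claim that it is beyond the earlier reduction combined
with quasi-polynomial algorithms for parity games~\cite{CJKLS17}.

\paragraph*{Logic.}
The automata were designed for CTL$^*\ops$, a temporal logic with both classical
and qualitative probabilistic path quantifiers. Through the translations
of~\cite{FG18}, our theorem gives deterministic bounds for the satisfiability of
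this logic and its variants (Corollary~\ref{cor:logic}).

\paragraph*{Organization of the paper.}
Section~\ref{sec:automata} recalls the model and Section~\ref{sec:example}
illustrates the idea. Section~\ref{sec:classical} states the classical results
we use. The proof occupies Section~\ref{sec:emptiness}, and
Section~\ref{sec:logic} draws the consequence for logic.

\section{Alternating nonzero automata}\label{sec:automata}

The model is that of~\cite{FG18}.

\paragraph*{Trees.}
A tree over a finite alphabet $\Sigma$ is a map $t:\{0,1\}^*\to\Sigma$. The sons
of a node $n$ are $n0$ and $n1$. Branches are elements of $\{0,1\}^\omega$, and
$\mu$ is the coin-tossing measure on them.

\paragraph*{Automata.}
An automaton $\A$ has a finite totally ordered set of states $Q$, each owned by
Eve or Adam, an initial state $q_0$, and three sets
$\Fall,\Fone,\Fpos\subseteq Q$. It has \emph{local} transitions $q\to_a r$ and
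\emph{split} transitions $q\to_a(r_0,r_1)$, with at least one transition for
each state $q$ and letter $a$.

\paragraph*{Game semantics.}
The game on $t$ is played on \emph{vertices} $(n,q)$ and starts at
$(\epsilon,q_0)$. At $(n,q)$, the owner of $q$ picks a transition from $q$ on
$t(n)$. A local transition leads to $(n,r)$. A split transition leads to
$(nd,r_d)$, where the direction $d$ is given by a fair coin. Strategies are
deterministic and may depend on the whole history. The \emph{limsup} of an
infinite play is the largest state occurring infinitely often. A state is
\emph{positive} if it is in $\Fpos$, and a vertex or a play is positive if all
its states are.

\paragraph*{Winning strategies.}
The tree is accepted if Eve has a strategy $\sigma$ such that, for every
strategy $\tau$ of Adam, the plays consistent with $\sigma$ and $\tau$ satisfy
the following.
\begin{itemize}
\item \textbf{Sure condition.} All of them have their limsup in $\Fall$.
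\item \textbf{Almost-sure condition.} Almost all of them have their limsup in
$\Fone$.
\item \textbf{Positive condition.} After each finite play ending in a positive
state, the probability of seeing only positive states is nonzero.
\end{itemize}

\paragraph*{Normalization.}
As in~\cite{FG18}, and without loss of generality (see the appendix), we assume:
\begin{itemize}
\item[\textbf{(N)}] $\Fone\subseteq\Fall$, and every transition from a positive
state has at least one positive target.
\end{itemize}

\section{An example: two nodes suffice for PUCE trees}\label{sec:example}

A tree over $\{a,b\}$ is called PUCE in~\cite{FG18} if, below every node, each
of the events ``finitely many $a$'' and ``finitely many $b$'' has nonzero
probability. As shown there, no PUCE tree is the unfolding of a finite graph.

Consider nevertheless a graph with two nodes, labelled $a$ and $b$, in which
\emph{hatted} edges are loops and \emph{plain} edges lead to the other node. Fix
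a closed set $K$ of branches, of measure at least $\frac12$, which contains no
ultimately periodic branch. The nodes on the branches of $K$ form a first
\emph{block} of the binary tree. Start a new copy of this block wherever an edge
leaves it, and repeat. Label the tree by following hatted edges of the graph
inside blocks and plain edges between blocks.

From any node, going left forever crosses infinitely many blocks. These are
labelled alternately by $a$ and $b$, and each retains a set of branches of
nonzero measure. So the tree is PUCE. Certificates generalize this graph: hatted
edges describe what happens in the long run on almost every branch, and plain
edges are used infinitely often only on a null set.

\section{Classical automata and Markov chains}\label{sec:classical}

A classical alternating parity automaton is evaluated on a tree by a game
without chance between Prover and Refuter. Depending on the state and the
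current letter, one of them chooses a new state and either stays at the current
node or moves to a specified son. A player who cannot move loses. States carry
integer priorities, and Prover wins an infinite play if the largest priority
seen infinitely often is even.

\begin{theorem}[\cite{Rabin72,MS95,EJ99,Var98}]\label{thm:classical}
Emptiness of a classical alternating parity automaton with $k$ states, on
$4$-ary trees over an alphabet $\Gamma$, is decidable in time
$2^{(k+\log|\Gamma|)^{O(1)}}$. If the automaton accepts a tree, then it accepts
the unfolding of a finite graph.
\end{theorem}

We also use three textbook facts.
\begin{itemize}
\item Every $\omega$-regular language of words has a deterministic parity
automaton~\cite{McN66,Tho97}.
\item A Borel set of branches of measure $1$ has a closed subset of measure at
least $\frac12$ (inner regularity, \cite[Theorem 17.10]{Kec95}).
\item A finite Markov chain almost surely enters a bottom strongly connected
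component and visits all its elements infinitely often~\cite[Chapter 10]{BK08}.
\end{itemize}

\section{Deciding emptiness under limited choice}\label{sec:emptiness}

\subsection{Limited choice and threads}

\begin{definition}[Limited choice~\cite{FG18}]
An automaton has \emph{limited choice for Adam} if all transitions of Adam are
local and if, for each state $q$ of Adam and letter $a$, at most one transition
$q\to_a r$ stays in the strongly connected component of $q$ in the graph of
transitions. As in~\cite{FG18}, such automata are also required to have
\emph{no local loop}: no cycle consists of local transitions on a single letter.
\end{definition}

Fix such an automaton $\A$. For each state of Adam and each letter, choose a
\emph{default} transition: the one which stays in the component if it exists,
and any one otherwise. The other moves of Adam are \emph{deviations}. A
deviation leaves a component for good, so a play contains at most $|Q|$ of them.

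\paragraph*{Graphs.}
Let $\Gamma$ be the set of pairs $(a,s)$, where $a\in\Sigma$ and $s$ selects a
transition on $a$ from each state of Eve. A \emph{run} is a binary tree over
$\Gamma$, that is, an input tree together with a positional strategy of Eve. A
\emph{graph} is a countable set of nodes labelled by $\Gamma$, with a root, in
which each node $x$ has four successors: $x\cdot0$ and $x\cdot1$ in the
\emph{plain} directions, and $x\cdot\hat0$ and $x\cdot\hat1$ in the
\emph{hatted} directions.

Runs and graphs have vertices and plays, as the game does. At a vertex $(x,q)$
with label $(a,s)$, Eve uses $s(q)$ and Adam uses any transition on $a$. In a
graph, a split transition with targets $(r_0,r_1)$ may lead to $(x\cdot d,r_d)$
or to $(x\cdot\hat d,r_d)$, for $d\in\{0,1\}$. A vertex is \emph{reachable} if
some play leads to it from the initial vertex $(\mathrm{root},q_0)$.

Since there is no local loop, an infinite play follows an infinite path. Given a
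vertex $v$ and an infinite sequence of directions, exactly one play from $v$
follows these directions without any deviation. We call it the \emph{thread}
from $v$ along this sequence. An infinite path from the root is
\emph{$F$-good} if all plays from the initial vertex which follow it have their
limsup in $F$. By (N), $\Fone$-good paths are $\Fall$-good.

\paragraph*{The monitor.}
The \emph{trace} of a path is its sequence of labels and directions, with hats
erased. The traces of paths which are not $F$-good form an $\omega$-regular
language over $\Gamma\times\{0,1\}$, since an automaton can guess the offending
play. Take the product of deterministic parity automata for $\Fall$-goodness and
$\Fone$-goodness with a subset automaton. This gives a finite deterministic
automaton $\M$ on traces, with three properties.
\begin{itemize}
\item Its state on arrival at a node determines the set of states in which plays
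following the path enter that node.
\item Its states have priorities, and a path is $\Fall$-good iff the largest
priority seen infinitely often is even.
\item Whether a path is $\Fone$-good depends only on the set of states of $\M$
seen infinitely often. In particular, this is a Borel property.
\end{itemize}
The algorithm never builds $\M$, so its size is irrelevant.

\subsection{Accepting runs}

\begin{definition}[Accepting run]
A run is \emph{accepting} if:
\begin{itemize}
\item[(R1)] every branch is $\Fall$-good;
\item[(R2)] almost every branch is $\Fone$-good;
\item[(R3)] for every reachable positive vertex $v$, the thread from $v$ along
random directions is positive with nonzero probability.
\end{itemize}
\end{definition}

\begin{lemma}[Runs]\label{lem:runs}
$\A$ accepts some tree iff it has an accepting run.
\end{lemma}

\begin{proof}
Once both strategies are fixed, each branch determines one play, and the
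distribution of plays is the image of $\mu$.

Let $\sigma$ be the strategy of an accepting run and $\tau$ any strategy of
Adam. The sure and almost-sure conditions follow from (R1) and (R2). Take a
finite play consistent with $\sigma$ and $\tau$ which ends in a positive state.
Extend it through positive states, consistently with $\sigma$ and $\tau$, to a
finite play $\pi$ with as many deviations as possible. By (N), a deviation from
a positive state leads to a positive state. So after $\pi$, Adam does not
deviate while the play remains positive. The positive condition now follows from
(R3), applied to the last vertex of $\pi$.

Conversely, let $\sigma$ be a winning strategy on $t$. Enumerate the finite
plays consistent with $\sigma$ as $\pi_0,\pi_1,\ldots$, and let $\tau_i$ be a
strategy of Adam which follows $\pi_i$ and never deviates afterwards. For a
vertex $v$ visited by one of these plays, let $\rank(v)$ be the least $i$ such
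that $\pi_i$ has a continuation, possibly trivial, which is consistent with
$\sigma$ and $\tau_i$ and ends in $v$. Call the resulting play $h(v)$. It is
unique, because the node of $v$ dictates the directions and no play visits a
vertex twice.

Let $T$ be a run over $t$ in which Eve plays $\sigma(h(v))$ at each of her
vertices $v$ that has a rank. If $v$ has a rank and $T$ has a move from $v$ to
$w$, then $h(v)w$ is consistent with $\sigma$. Hence all reachable vertices of
$T$ have a rank. Moreover, if the move is not a deviation, then
\begin{equation}\label{eq:rank}
\rank(w)\le\rank(v),\quad\text{and equality implies } h(w)=h(v)w.
\end{equation}
So along an infinite play of $T$ the rank is eventually equal to some $i$. From
then on, the play coincides with the play of $\sigma$ against $\tau_i$ on the
same branch. For each $i$, the latter has its limsup in $\Fall$ on every branch
and in $\Fone$ on almost every branch. There are countably many $i$, so (R1) and
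(R2) hold.

For (R3), let $v$ be reachable and positive. Among the endpoints of finite
positive plays of $T$ from $v$ without deviation, choose $w$ of least rank $i$.
By~\eqref{eq:rank}, the rank stays equal to $i$ on a thread from $w$ as long as
that thread is positive. So the thread agrees with the continuation of $h(w)$
under $\sigma$ and $\tau_i$, up to and including the first non-positive vertex.
As $\sigma$ is winning, the thread from $w$ is positive with nonzero
probability, and therefore so is the thread from $v$.
\end{proof}

\subsection{Certificates}

In a graph, a \emph{hatted play} is a play without deviation which uses only
hatted directions. We write $v\leadsto w$ if a finite hatted play, possibly
trivial, leads from $v$ to $w$. A vertex $v$ with state $p$ is
\begin{itemize}
\item \emph{safe} if every $w$ with $v\leadsto w$ is positive;
\item \emph{dominant} if every $w$ with $v\leadsto w$ has a state at most $p$,
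and satisfies $w\leadsto w'$ for some $w'$ with state $p$.
\end{itemize}

\begin{definition}[Certificate]
A graph is a \emph{certificate} if:
\begin{itemize}
\item[(C1)] every path from the root with infinitely many plain directions is
$\Fall$-good;
\item[(C2)] every reachable dominant vertex has its state in $\Fone$;
\item[(C3)] from every reachable positive vertex, a safe vertex can be reached
by a positive play without deviation which uses only plain directions.
\end{itemize}
\end{definition}

Suppose that $v\leadsto w$ for only finitely many $w$. Then the thread from $v$
along random hatted directions is a finite Markov chain. In a bottom component
of this chain, a vertex with the largest state is dominant. Therefore:
\begin{itemize}
\item[$(*)$] Almost surely, the limsup of this thread is the state of some
dominant $w$ with $v\leadsto w$. If $v$ is itself dominant, the limsup is almost
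surely the state of $v$.
\end{itemize}

\subsubsection{From runs to certificates}

\begin{lemma}[Folding]\label{lem:fold}
If there is an accepting run, then there is a certificate, possibly infinite.
\end{lemma}

\begin{proof}
Let $T$ be an accepting run, and let $m(n)$ be the state of $\M$ on arrival at
the node $n$. The priority of $n$ is that of $m(n)$.

\smallskip\noindent\textbf{Segments.}
Let $v$ be a reachable vertex of $T$. For a node $n$ strictly below the node of
$v$, the \emph{type} of $n$ is the pair formed by $m(n)$ and the state in which
the thread from $v$ enters $n$. Choose a branch $b$ through the node of $v$ such
that:
\begin{itemize}
\item[a)] $b$ is $\Fone$-good;
\item[b)] if $v$ is positive, then the thread from $v$ along $b$ is positive;
\item[c)] for all but finitely many nodes of $b$, both sons have their type in
the set $C$ of types which occur infinitely often on $b$.
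\end{itemize}
By (R2) and (R3), a) holds almost surely and b) with nonzero probability.
Property c) holds almost surely: whenever a random branch is at a node having a
son of a given type, it moves to that type with probability at least $\frac12$,
and there are finitely many types. So $b$ exists.

Now choose consecutive nodes $n_0,\ldots,n_\ell$ of $b$, strictly below the node
of $v$, such that:
\begin{itemize}
\item the types of $n_0,\ldots,n_{\ell-1}$ are exactly those in $C$, and the
types of their sons are in $C$;
\item $n_\ell$ has the type of $n_0$, and $n_0$ has the largest priority among
these nodes.
\end{itemize}
We call $n_0$ the \emph{top} of the segment. Such segments exist arbitrarily far
down $b$. Treating the countably many vertices $v$ one after the other, we give
them distinct tops.

\smallskip\noindent\textbf{The graph.}
The nodes of $G$ are those of $T$ and, for each $v$, fresh copies
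$x_1,\ldots,x_{\ell-1}$ of $n_1,\ldots,n_{\ell-1}$. With $x_0=n_0$, the nodes
$x_0,\ldots,x_{\ell-1}$ form the \emph{cycle} of $v$. Distinct cycles are
disjoint. Let $o(x)$ be the node of $T$ which $x$ is or copies. The label of $x$
is $T(o(x))$, and the edges are as follows.
\begin{itemize}
\item Plain edges lead to $T$: we set $x\cdot d=o(x)d$.
\item Outside the cycles, $x\cdot\hat d=x\cdot d$.
\item In a cycle, $x_i\cdot\hat d$ is a node $x_j$ of the same cycle such that
$n_j$ has the type of $n_id$. When $n_id=n_{i+1}$, we take $j=(i+1)\bmod\ell$.
\end{itemize}
Under hatted edges, each cycle is thus closed and strongly connected. By
induction on paths from the root, $\M$ always arrives at $x$ in state
$m(o(x))$. In particular, if $(x,q)$ is reachable in $G$, then $(o(x),q)$ is
reachable in $T$.

\smallskip\noindent\textbf{Condition (C1).}
Cut a path with infinitely many plain directions into pieces. A piece starts at
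a node $n$ of $T$. It is a single edge if $n$ is not a top, and otherwise it
extends through the first plain edge. In both cases it ends at a node $n'$ of
$T$ strictly below $n$. Replace it by the path from $n$ to $n'$ in $T$. The
largest priority before the last node is that of $n$, both on the piece and on
its replacement. The replacements form a branch of $T$, which is $\Fall$-good by
(R1). The largest priority seen infinitely often is unchanged, so the original
path is $\Fall$-good too.

\smallskip\noindent\textbf{Condition (C2).}
Let $w$ be reachable and dominant, with state $p$. Every node of $T$ has a top
below it, so hatted edges lead from every node of $G$ into a cycle. By
dominance, $w\leadsto w'$ for some $w'$ with state $p$ whose node is in a cycle,
and $w'$ is dominant too. Take a play from the initial vertex to $w'$ and extend
it by the thread along random hatted directions. Almost surely, every node of
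the cycle is visited infinitely often. Then $\M$ sees the same states infinitely
often as on the branch $b$ which defined the cycle, so the path is $\Fone$-good
by a). By $(*)$, the play almost surely has limsup $p$. Hence $p\in\Fone$.

\smallskip\noindent\textbf{Condition (C3).}
Let $(x,q)$ be reachable and positive, and consider the branch $b$ and the cycle
chosen for $v=(o(x),q)$. Let $p_i$ be the state in which the thread from $v$
enters $n_i$. Starting from $(x,q)$, follow the directions of $b$ by plain
edges, without deviation. By b), this is a positive play, and it reaches
$(x_0,p_0)$. Hatted edges respect types, so a hatted play from $(x_0,p_0)$ always
enters $x_i$ in state $p_i$. At $x_i$ it then goes through the same states as
the thread from $v$ at $n_i$, and these are positive by b). So $(x_0,p_0)$ is
safe.
\end{proof}

\subsubsection{From finite certificates to runs}

\begin{lemma}[Unfolding]\label{lem:unfold}
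If there is a finite certificate, then there is an accepting run.
\end{lemma}

\begin{proof}
Let $G$ be a certificate with $N$ vertices. We first observe:
\begin{itemize}
\item[$(**)$] For every finite path from the root, almost every extension by
hatted directions is $\Fone$-good.
\end{itemize}
Indeed, a play following the extension eventually stops deviating. So it ends
with the thread from some reachable vertex, entered after finitely many of the
hatted directions. There are countably many choices for these directions and
this vertex. For each choice, the thread almost surely has its limsup in
$\Fone$, by $(*)$ and (C2).

We now declare each edge of the binary tree plain or hatted. The path to a node
$n$ then defines a path of $G$ from the root to some node $g(n)$, and we let
$T(n)$ be the label of $g(n)$. A branch of $T$ and its image in $G$ have the same
trace. Fix a sequence $v_0,v_1,\ldots$ in which every element of
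$\{0,1\}^*\times Q$ occurs infinitely often.

\smallskip\noindent\textbf{Blocks.}
We partition the tree into blocks, from the top down. The root starts the block
of generation $0$. Suppose that $n$ starts a block of generation $i$, the edges
above $n$ being already declared.

Say that the block \emph{serves} $v_i$ if the node of $v_i$ is strictly above
$n$, the vertex $v_i$ is reachable, and the thread from $v_i$ is positive up to
and including its entry into $n$, say in state $r$. This depends only on the
labels above $n$. In this case $(g(n),r)$ is reachable and positive in $G$, and
we let $u\in\{0,1\}^*$ be the directions of a shortest play given by (C3).
Otherwise $u$ is empty. In both cases $|u|\le N$. Declare the edges from $n$ to
$nu$ plain.

By $(**)$ and inner regularity, there is a closed set $K\subseteq\{0,1\}^\omega$
with $\mu(K)\ge\frac12$ such that continuing from $nu$ with the hatted version
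of any element of $K$ gives an $\Fone$-good path. As ultimately periodic
sequences form a null set, we may choose $K$ to contain none of them. The block
consists of $n$ and its descendants which lie on a branch of $nuK$. The edges of
the block below $nu$ are hatted. The edges leaving the block are plain, and each
of them leads to a node which starts a block of generation $i+1$.

If the block serves $v_i$, then the thread from $v_i$ is positive along every
branch of $nuK$, because its image in $G$ reaches a safe vertex at the end of $u$
and then uses only hatted directions.

\smallskip\noindent\textbf{Conditions (R1) and (R2).}
A branch which meets infinitely many blocks has infinitely many plain edges, so
it is $\Fall$-good by (C1). Any other branch ends in one block. Since $K$ is
closed, it belongs to the set $nuK$ of that block, so it is $\Fone$-good and
hence $\Fall$-good. A random branch which enters a block stays in it with
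probability at least $2^{-N-1}$. So almost every branch is of the second kind.

\smallskip\noindent\textbf{Condition (R3).}
For each positive vertex of $G$ at which a split transition is played, fix a
direction $d\in\{0,1\}$ whose target is positive, using (N). Let $v$ be a
reachable positive vertex of $T$. Follow the thread from $v$, taking at each
split the direction fixed for the corresponding vertex of $G$. By (N), this
thread is positive. Let $b$ be its branch.

Suppose that $b$ ends in one block. Then its edges are eventually hatted, and
from that point each vertex of the image of the thread in $G$ determines the
next move. As $G$ is finite, $b$ is ultimately periodic, contrary to the choice
of $K$. So $b$ meets blocks of all generations. One of them starts strictly
below the node of $v$ and has a generation $i$ with $v_i=v$. This block serves
$v$. The thread from $v$ is therefore positive on its set $nuK$, which has
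nonzero measure.
\end{proof}

\subsection{Deciding emptiness}

\begin{lemma}[Recognizing certificates]\label{lem:regular}
One can build in exponential time a classical alternating parity automaton $\B$
over $\Gamma$, with $O(|Q|^2)$ states, which accepts the unfolding of a graph iff
this graph is a certificate.
\end{lemma}

\begin{proof}
The players move a token along a play of the graph, starting at the initial
vertex. The available moves can be read from the current label. Refuter chooses
one of three tests.
\begin{itemize}
\item[(C1)] Refuter moves the token forever, and $\B$ stores the largest state
seen since the previous plain direction. When a plain direction is taken and the
stored state is the $k$-th of $Q$, with $k\ge1$, the priority is $2k$ if this
state is in $\Fall$ and $2k+1$ otherwise. All other steps have priority $0$.
\item[(C2)] Refuter moves the token to a vertex whose state $p$ is not in
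$\Fone$. Prover extends the play by a finite hatted play, and wins if it ends in
a state larger than $p$. Otherwise Refuter continues with a hatted play, and
wins if he meets the state $p$, possibly at once.
\item[(C3)] Refuter moves the token to a positive vertex. Prover extends the
play by a finite positive play without deviation, in plain directions. Refuter
continues with a hatted play, and wins if he meets a non-positive state.
\end{itemize}
In the last two tests, a player who keeps moving the token forever loses, which
is expressed with priorities $0$ and $1$. In the second test, Prover wins from
the vertex chosen by Refuter iff that vertex is not dominant. So Prover wins
each test iff the corresponding condition holds. A state of $\B$ consists of two
states of $\A$ and a bounded amount of control information.
\end{proof}

\begin{theorem}\label{thm:main}
For alternating nonzero automata with limited choice for Adam, the emptiness
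problem belongs to \exptime, whatever the set $\Fall$. In particular, it belongs
to \nexptime\ $\cap$ co-\nexptime.
\end{theorem}

\begin{proof}
If $\A$ accepts a tree, then there is a certificate by Lemmas~\ref{lem:runs}
and~\ref{lem:fold}, so $\B$ accepts a tree. Conversely, if $\B$ accepts a tree,
then there is a finite certificate by Theorem~\ref{thm:classical} and
Lemma~\ref{lem:regular}, so $\A$ accepts a tree by Lemmas~\ref{lem:unfold}
and~\ref{lem:runs}. Finally, $|\Gamma|\le|\Sigma|\,(|Q|+|Q|^2)^{|Q|}$, so
Theorem~\ref{thm:classical} decides the emptiness of $\B$ in time exponential in
the size of $\A$.
\end{proof}

The problem is also \exptime-hard, by a routine reduction given in the appendix.

\section{Satisfiability of CTL$^*\ops$}\label{sec:logic}

Fournier and Gimbert~\cite{FG18} reduce satisfiability over Markov chains to
non-emptiness of automata with limited choice for Adam. The automaton has doubly
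exponential size for CTL$^*\ops$, exponential size for the variant ECTL$\ops$,
whose path formulas are deterministic B\"uchi automata, and linear size for the
fragment CTL$\ops$. We use these translations unchanged, and only for the
following consequence of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:logic}
Satisfiability is in $3$-\exptime\ for CTL$^*\ops$, in $2$-\exptime\ for
ECTL$\ops$, and in \exptime\ for CTL$\ops$.
\end{corollary}

\section*{Conclusion}

Under limited choice, non-emptiness of an alternating nonzero automaton is
equivalent to the existence of a finite graph with three combinatorial
properties, which the classical theory of tree automata can decide. Some
restriction on Adam is unavoidable~\cite{Ber21}. Our proof uses limited choice
only to bound the number of his deviations, and it would be interesting to know
how far this bound can be relaxed.

\appendix
\section*{Appendix}

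\section{Normalization}

Intersecting $\Fone$ with $\Fall$ does not change the winning strategies. Next,
add a state $\bot$ of Eve which is positive, lies outside $\Fall$, and has the
single transition $\bot\to_a(\bot,\bot)$ on each letter. If a transition from a
positive state has no positive target, replace its targets by $\bot$. Using such
a transition violates the positive condition before the change and the sure
condition after it. So it never occurs in a play consistent with a winning
strategy, and the language is unchanged. The change preserves limited choice and
the absence of local loops.

\section{Lower bound}

It is \exptime-hard to decide whether a given list of top-down automata on
finite binary trees accept a common tree~\cite{Sei94}. Let Adam own only a fresh
initial state, from which he selects one of these automata by a local
transition. Eve then runs it with split transitions. She moves to a sink $\top$
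when the automaton accepts a leaf letter, and to a different sink when it has no
transition. Put $\Fall=\Fone=\{\top\}$ and $\Fpos=\emptyset$. This automaton has
limited choice. By K\"onig's lemma, it accepts exactly those trees which, once
cut at the first leaf letter of each branch, are finite and accepted by every
automaton of the list.

\end{document}
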